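\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}

\title[Webs and solitary points]{Webs and solitary points of
maximally inflected curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

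\begin{abstract}
We study real rational plane curves whose ramification consists of real flexes
and real cusps. Collisions of these points attach to each such curve a
non-elliptic $A_2$ web, which is a complete deformation invariant. We prove that
the vertices of this web can be seen on the curve. The solitary points fall into
canonical packets, and the packets of odd size correspond bijectively to the
sources of the web. The sinks correspond in the same way to packets of solitary
bitangents. This gives each deformation class its own lower bound for the number
of solitary points, which can be quadratic in the degree, and it accounts for the
table of quintics found experimentally by Kharlamov and Sottile. The proof uses a
reality and transversality theorem for curves with logarithmic singularities.
\end{abstract}

\maketitle

\section*{Introduction}

Klein's formula of 1876~\cite{Kl} ties the real flexes and cusps of a plane curve
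to its solitary points and solitary bitangents. Kharlamov and Sottile~\cite{KS}
applied it to \emph{maximally inflected} curves, the real rational curves having
only real ramification. For a plane curve of degree $d$ with $\kappa$ cusps and
$3(d{-}2)-2\kappa$ flexes, they obtained the bound $\delta\geq d-2-\kappa$ for the
number $\delta$ of solitary points. They asked for the classification of these
curves under deformation, and for what a deformation class says about the
singularities of its members. They answered this for quartics. For quintics they
found by computer that the $42$ curves with nine given flexes were distributed as
$12,18,9,3$ among the values $\delta=3,4,5,6$, and they conjectured that $\delta$
is a deformation invariant in degree five.

The deformation classes have since been counted. Mukhin, Tarasov, and
Varchenko~\cite{MTV1,MTV2} proved the conjecture of Shapiro and Shapiro together
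with transversality. Purbhoo~\cite{Pu} and Speyer~\cite{Sp} indexed the classes by
tableaux and described their behavior when ramification points collide; a version
for crystals is in~\cite{HKRW}. For rational functions, the index has a direct
geometric meaning, as the net of Eremenko and Gabrielov~\cite{EG}. Speyer~\cite{Sp}
observed that plane curves are equinumerous with Kuperberg's $A_2$ webs~\cite{Ku},
and asked for a geometric interpretation of webs. The parity of $\delta$ has been
compared with the local degree of the Wronski map~\cite{Br,So}. We know of no
earlier result in arbitrary degree that bounds $\delta$ in terms of the class.

We show that a web describes the solitary points of the curves in its class. Each
solitary point carries a canonical \emph{label}, and the points with a common label
form a \emph{packet}. Our main result, Theorem~\ref{T:main}, is that
\begin{quote}
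\emph{for every maximally inflected plane curve with flexes and cusps, the packets
of odd size correspond bijectively to the source vertices of its web.}
\end{quote}
Dually, the sinks correspond to the odd packets of solitary bitangents. Thus, if the
web $W$ has $s(W)$ sources, then
\[
   \delta\ \geq\ s(W)\qquad\text{and}\qquad \delta\ \equiv\ s(W)\pmod 2
\]
for all positions of the flexes and cusps. The bound of~\cite{KS} follows, because
$s(W)-(d-2-\kappa)$ is the number of sinks. The new bound can be as large as
$\binom{d-1}{2}$, and then it forces every double point to be solitary. The number
$\delta$ itself may vary within a class (Remark~\ref{R:strict}). The number of odd
packets does not, in any degree, and for quintics it reproduces every row of the
table in~\cite[\S6]{KS}. We prove that the bound is attained in each class with
$d\leq5$ and in two infinite families. We do not know whether it is attained in
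every class.

The labels arise as follows. A curve with a solitary point
$\varphi(\xi)=\varphi(\bar\xi)$ belongs to a larger family of curves in which one
coordinate may have logarithmic singularities at $\xi$ and $\bar\xi$. In that family
$\xi$ is a free parameter. We prove that the members with real ramification form an
unramified covering of the space of parameters, and a label is a sheet of this
covering. Two solitary points can annihilate each other only if they lie on the same
sheet, much as in Nielsen's theory of fixed points.

Several ingredients come from earlier work. The study of colliding ramification
points goes back to Eisenbud and Harris~\cite{EH}. Our three operations on webs are
those of the growth algorithm of Khovanov and Kuperberg~\cite{KK}, and the mere
existence of a bijection between classes and webs already follows from~\cite{MTV2}
and~\cite{Ku}. The operators in Section~\ref{S:log} are trigonometric Gaudin
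Hamiltonians. Ilin, Kamnitzer, and Rybnikov~\cite{IKR} derive these from the rational
ones by taking highest coefficients, as we do, and they prove simplicity of the
spectrum on the unit circle for a generic twist. We need one particular resonant
twist, so we prove transversality directly, using a principle of Kummer and
Shamovich~\cite{KuSh}.

Section~\ref{S:coll} treats collisions, and Section~\ref{S:webs} constructs the web
of a curve. Logarithmic curves are studied in Section~\ref{S:log}, and the main
theorem is proved in Section~\ref{S:main}. Section~\ref{S:ex} discusses cases of
equality and quintics.

\section{Collisions of ramification points}\label{S:coll}

\subsection{Notations and conventions}
Let $P_d$ be the space of complex binary forms of degree $d$, written as polynomials
in an affine coordinate $u$. A \emph{series} is a three-dimensional subspace
$V\subset P_d$. Its \emph{ramification sequence} at $p$ is the list
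$\alpha_0<\alpha_1<\alpha_2$ of the orders of its elements at $p$. We also record it
by the partition $\lambda=(\alpha_2-2,\alpha_1-1,\alpha_0)$. The Wronskian of $V$ is a
form of degree $3(d{-}2)$ which vanishes at $p$ to order $|\lambda|$. Ramification at
least $\lambda$ at $p$ defines a Schubert variety $X_\lambda(p)$ of codimension
$|\lambda|$. Let $L_\lambda$ be the irreducible $\mathfrak{gl}_3$-module of highest
weight $\lambda$.

A series without base points is a plane curve $\varphi\colon\PP^1\to\PP^2$, up to
projective equivalence. A \emph{flex} ($\iota$), a \emph{cusp} ($\kappa$), and a
\emph{ramphoid point} have the sequences $(0,1,3)$, $(0,2,3)$, and $(0,2,4)$. We also
write $\iota$ and $\kappa$ for the numbers of flexes and cusps. In this paper a
\emph{maximally inflected curve} is a real curve whose ramification consists of real
flexes and cusps. Its other singularities are arbitrary. Such a curve is birational
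onto its image, and this remains true if one ramphoid point is allowed. Indeed, a
nontrivial cover of $\PP^1$ has at least two critical points, and at each of them the
$\alpha_i$ would have a common factor.

Let $\HH$ be the upper half-plane. A \emph{solitary point} of a real curve is a point
$\xi\in\HH$ with $\varphi(\xi)=\varphi(\bar\xi)$. Equivalently, some pencil in $V$
vanishes at both $\xi$ and $\bar\xi$. Its \emph{multiplicity} is the intersection
number of the branches at $\xi$ and $\bar\xi$. Let $\delta$ count the solitary points
with multiplicity, and let $\tau$ likewise count the \emph{solitary bitangents},
which are the solitary points of the dual curve.

\begin{prop}[Mukhin--Tarasov--Varchenko~\cite{MTV2}]\label{P:MTV}
Let $p_1,\dotsc,p_n\in\RP^1$ be distinct and let $\sum|\lambda^j|=3(d{-}2)$. The
varieties $X_{\lambda^j}(p_j)$ meet transversally in $\Gr(3,P_d)$, in real points. The
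number of these points is
$\dim(L_{\lambda^1}\otimes\dotsb\otimes L_{\lambda^n})^{\mathfrak{sl}_3}$.
\end{prop}

A \emph{necklace} $\sigma$ is a cyclic sequence of numbered beads, colored $\iota$ or
$\kappa$, with $\iota+2\kappa=3(d{-}2)$. The arcs between consecutive beads are its
\emph{gaps}. Let $\Conf(\sigma)$ be the space of placements of the beads on $\RP^1$ in
the given cyclic order. By Proposition~\ref{P:MTV}, the curves with necklace $\sigma$
form a finite covering of $\Conf(\sigma)$. This covering is trivial, since the base
deformation retracts to an orbit of the rotation group of $\RP^1$, and rotations act
on curves. Its sheets are the \emph{deformation classes}. We denote their set by
$\calC(\sigma)$. The empty necklace has a single class, the conic.

\subsection{Unfolding}
By Pieri's rule, the constituents of $L_\lambda\otimes L_{\lambda'}$ for two beads
have the following ramification sequences.
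\begin{equation}\label{E:types}
\begin{array}{c|ccc}
 &\iota\iota&\kappa\kappa&\iota\kappa\\\hline
 \text{linked}&(0,2,3)&(1,2,4)&(1,2,3)\\
 \text{unlinked}&(0,1,4)&(0,3,4)&(0,2,4)
\end{array}
\end{equation}

We will apply the next lemma to two families. Let $Z$ be a complex manifold which
parametrizes, holomorphically, three-dimensional spaces of holomorphic functions near
points $p_1,\dotsc,p_k$. Suppose that $V_0\in Z$ has ramification $\nu^j$ at $p_j$, with
$\sum|\nu^j|=\dim Z$. Call $V_0$ \emph{transverse} if these Schubert conditions cut out
$V_0$ as a reduced isolated point.

\begin{lem}\label{L:unfold}
Let $V_0$ be transverse. Replace some of the $p_j$ by pairs of beads for which $\nu^j$
occurs in~\eqref{E:types}. For all complex positions near the original ones, exactly
one $V$ near $V_0$ has the prescribed ramification, where we prescribe $\nu^j$ if the
two beads of a pair coincide. This $V$ depends holomorphically on the positions.
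\end{lem}

\begin{proof}
Consider a pair $p,p'$ near $p_j$, with partitions $\lambda,\lambda'$. The remainders of
the elements of $V$ modulo $(u-p)^5(u-p')^5$ form a point of $\Gr(3,P_9)$. It depends
holomorphically on $(V,p,p')$, and it has the same ramification as $V$ at $p$ and $p'$.
When $p$ and $p'$ tend to a common point $p_0$, every limit of the cycles
$X_\lambda(p)\cap X_{\lambda'}(p')$ is supported where the Wronskian has order at least
$|\lambda|+|\lambda'|$ at $p_0$. So it is a combination of the $X_\nu(p_0)$ with
$|\nu|=|\lambda|+|\lambda'|$. Their homology classes are independent, and therefore the
limit is the sum of the two varieties listed in~\eqref{E:types}, each taken once. Only
$X_{\nu^j}(p_j)$ contains the image of $V_0$. The local intersection number at $V_0$ is
thus $1$, and it is conserved when the positions vary~\cite[Ch.~10]{Fu}. The unique
solution is continuous, and it is holomorphic where the beads are distinct. Hence it is
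holomorphic everywhere.
\end{proof}

The same limit of cycles shows that a collision of two beads always produces one of the
sequences~\eqref{E:types}.

\subsection{Three moves}\label{S:moves}
The \emph{wall} of a gap $\gamma$ consists of the placements in which $\gamma$ has
shrunk to a point $p$ and no other gap has shrunk. It is connected. By compactness,
Proposition~\ref{P:MTV}, and Lemma~\ref{L:unfold}, our covering extends over the wall,
and the sequence at $p$ is constant on each sheet. Following~\eqref{E:types}, we call a
class \emph{linked} or \emph{unlinked} at $\gamma$. We define maps
$\calC(\sigma')\to\calC(\sigma)$, the \emph{moves} at $\gamma$.
\begin{itemize}
\item[$U$:] Multiply $V$ by a linear form vanishing at an unramified real point, and
unfold the resulting point $(1,2,3)$ into a flex and a cusp, in the required order.
\item[$Y$:] Unfold a cusp into two flexes ($Y^+$). Or multiply $V$ by a linear form
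vanishing at a flex, and unfold the resulting point $(1,2,4)$ into two cusps ($Y^-$).
\item[$H$:] Let an adjacent flex and cusp pass through each other, following the
covering across the wall.
\end{itemize}
The moves $U$ and $Y$ are injective, and their images consist of the classes linked at
$\gamma$. The move $H$ is bijective, is undone by a second $H$, and preserves the
property of being linked at $\gamma$.

Moves at two gaps with no common bead commute, and a move at one of these gaps does not
affect whether the other is linked. To see this, apply Lemma~\ref{L:unfold} to a series
in which both collisions have occurred. We get one family depending on two distances,
and both composites are read from that family.

The dual curve is spanned by the Wronskians of pairs of elements of $V$, divided by the
linear forms vanishing at the cusps. This description extends continuously to the walls,
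where it preserves each row of~\eqref{E:types}. So duality exchanges $\iota$ with
$\kappa$ and $Y^+$ with $Y^-$, and it commutes with $U$ and $H$.

\begin{lem}\label{L:quartic}
No class with two flexes and two cusps is linked at two adjacent gaps.
\end{lem}

\begin{proof}
Put the cusps at $0$ and $\infty$. Then $V=\langle 1+au,\,u^2,\,u^3(u+b)\rangle$, and the
flexes $r_1,r_2$ are the roots of $3au^2+(8+ab)u+3b$. Hence
\[
   \frac{(r_1+r_2)^2}{r_1r_2}\ =\ \frac{(8+ab)^2}{9ab}\,.
\]
When a flex approaches a cusp, either $|ab|\to\infty$ and a base point appears, or
$ab\to0$ and a ramphoid point appears. When the flexes collide, either $ab=4$, giving a
cusp, or $ab=16$, giving $(0,1,4)$.

For the necklace $\iota\iota\kappa\kappa$, the two classes are $0<ab<4$ and $ab>16$. The
first is unlinked at the mixed gaps, and the second is unlinked at the gap $\iota\iota$.
The statement for the gap $\kappa\kappa$ follows by duality. For
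$\iota\kappa\iota\kappa$, normalize $r_1r_2=-1$. Then $b=-a$ and $a-8/a=3(r_1+r_2)$. The
classes are $a>0$ and $a<0$, and adjacent gaps correspond to the two limits
$r_1+r_2\to\pm\infty$. In each class, $|a|\to\infty$ in only one of them.
\end{proof}

\section{The web of a maximally inflected curve}\label{S:webs}

\subsection{Webs}
Place a necklace on the boundary of a disc. A \emph{web} is a directed graph embedded in
the disc, taken up to isotopy, with the following properties. One edge ends at each flex
and one edge begins at each cusp. The other vertices, to which we reserve the word
\emph{vertex}, are interior and trivalent, and each is a source or a sink. Every
component meets the boundary, and every interior face has at least six sides. These are
the non-elliptic $A_2$ webs. By Kuperberg~\cite[Theorem~6.1]{Ku}, their number is the
dimension in Proposition~\ref{P:MTV}. Thus it equals $|\calC(\sigma)|$.

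Let $s(W)$ and $\check s(W)$ be the numbers of sources and sinks of $W$. Counting the
ends of the edges gives
\begin{equation}\label{E:klein}
   s(W)-\check s(W)\ =\ (\iota-\kappa)/3\ =\ d-2-\kappa\,.
\end{equation}

A \emph{feature} of $W$ is a face bounded by one gap and a path of $e\leq3$ edges. It is
a $U$, a $Y$, or an $H$ according as $e=1$, $2$, or $3$, and its \emph{weight} is $4-e$.
So a $U$ is an arc joining adjacent beads. A $Y$ has two adjacent beads attached to a
source ($Y^+$) or to a sink ($Y^-$). An $H$ has an adjacent flex and cusp attached to a
source and a sink which are joined by an edge. Cutting off a feature $F$, with its beads
and vertices, leaves a web $W-F$ with fewer edges. The necklaces of $W-F$ and $W$ are
related as in the move of the same name, which we also denote by $F$. Two features are
\emph{independent} if they share no bead and no vertex. Each then survives the removal
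of the other.

\begin{lem}\label{L:webs}
Let $W$ be a nonempty web.
\begin{enumerate}
\item If $W$ has no $U$ and no $Y$, then it has at least six features $H$.
\item Any two features are joined by a chain of features in which consecutive terms are
independent, unless $W$ is connected and has at most two vertices.
\item Suppose that $W$ has no $U$ or $Y$ at the gap $\gamma$, and that every feature
shares a bead with $\gamma$. Then $W$ consists of two arcs.
\end{enumerate}
\end{lem}

\begin{proof}
If $W$ is connected, Euler's formula gives
\[
  \sum_{\text{boundary faces}}(4-e)\ +\sum_{\text{interior faces}}(6-e)\ =\ 6\,,
\]
where $e$ counts the edges of $W$ along a face. So the features have total weight at
least $6$. If $W$ is disconnected, call a component \emph{extremal} if its beads are
consecutive. There are at least two such components. All gaps of an extremal component
but one are gaps of $W$. So it carries features of $W$ of total weight at least $3$, and
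at least $4$ if it is not an arc. This proves (1).

Features on different components are independent, which proves (2) for disconnected
webs. Let $W$ be connected with at least three vertices. It has no $U$, and no two
adjacent gaps carry a $Y$. If two features had a common vertex but no common bead, both
would be $H$'s with the same middle edge, and $W$ would have two vertices. So distinct
features are dependent only when their gaps are adjacent. If (2) failed, the features
would fall into two nonempty sets, with each member of one adjacent to each member of
the other. Then there are at most three features, all consecutive, or there are exactly
four gaps and all carry features. The weight is at least $6$, so the features are
$Y,Y,Y$ or $Y,H,Y,H$. In both cases $W$ has at most two vertices.

In (3), a connected web would have no $U$ and would have total weight at most $2+1+2$.
So $W$ is disconnected. Each extremal component contains a bead of $\gamma$. Hence there
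are just two of them, and each carries only one feature, so each is an arc. If there were
further components, one of them would be extremal.
\end{proof}

\subsection{Classification}

\begin{thm}\label{T:class}
There is a unique assignment of a deformation class $[W]$ to each web $W$ such that the
empty web gives the conic and $[W]=F[W-F]$ for every feature $F$ of $W$. The class $[W]$
is linked at a gap if and only if $W$ has a $U$ or a $Y$ there. For each necklace, the
assignment is a bijection. The dual of $[W]$ is obtained by reversing the edges of $W$.
\end{thm}

\begin{proof}
We prove the first two statements together, by induction on the number of edges.
Independent features $F,F'$ give the same class $FF'[W-F-F']$. By
Lemma~\ref{L:webs}(2), it remains to treat connected webs with at most two vertices. If
there is at most one vertex, the necklace has only one class. If there are two, the
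necklace is $\iota\iota\kappa\kappa$ and has two classes. One is the class $c_0$ of the
web made of two arcs. By induction, $c_0$ is linked exactly at the mixed gaps. A feature
$Y$ of $W$ gives a class linked at an unmixed gap. A feature $H$ gives a class unlinked
at a mixed gap, since $W-H$ has no $U$ at that gap. So every feature gives the class
other than $c_0$.

A $U$ or $Y$ at $\gamma$ makes $[W]$ linked at $\gamma$. Suppose that $W$ has neither. If
some feature $F$ shares no bead with $\gamma$, then $W-F$ has no $U$ or $Y$ at $\gamma$,
so $[W-F]$ and $[W]$ are unlinked there. Otherwise $W$ consists of two arcs by
Lemma~\ref{L:webs}(3), and Lemma~\ref{L:quartic} applies.

Now let $[W]=[W']$. We show that $W=W'$ by induction on the number of edges of $W$. If
$W$ has a $U$ or a $Y$, then $W'$ has one at the same gap. We remove it from both and
use the injectivity of the move. Otherwise $W$ has an $H$ at some gap $\gamma$, and then
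$W'$ has no $U$ at $\gamma$. If $W'$ has an $H$ there, we again remove it from both. If
not, attach an $H$ to $W'$ at $\gamma$. This creates an interior face only if the face at
$\gamma$ met no other gap. In that case it had an odd number $e\geq5$ of edges, and the
new face has $e+1\geq6$ sides. So the result is a web $W''$, and $[W'']=H[W]=[W-H]$. By
induction $W''=W-H$. But then $W$ has a square face, a contradiction.

The assignment is therefore injective, and it is bijective because the two sets have the
same size. The last statement follows from uniqueness and the behavior of the moves under
duality.
\end{proof}

We call $W$ \emph{the web} of each curve in $[W]$.

\section{Logarithmic curves}\label{S:log}

\subsection{Definition}
Fix $d\geq3$ and $\xi\in\HH$. We use the coordinate $z=(u-\xi)/(u-\bar\xi)$, in which
$\RP^1$ is the unit circle and conjugation is
$v^*(z)=z^d\,\overline{v(1/\bar z)}$. The forms vanishing at $\xi$ and $\bar\xi$ make up
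$zP_{d-2}$. A \emph{logarithmic curve with pole $\xi$} is a space
\[
  V\ =\ R+\C\,(f+g\log z)\,,\qquad R\in\Gr(2,zP_{d-2})\,,\quad
  [f,g]\in\PP(P_d/R\oplus R)\,.
\]
Since $g\in R$, this space of germs does not depend on the branch of the logarithm. The
data $(R,[f,g])$ form a smooth projective variety $Z_d$ of dimension
$2(d-3)+d=3(d-2)$, on which conjugation acts. A curve with a solitary point at $\xi$ is a
logarithmic curve with $g=0$.

More generally, for $m\in\C$ consider
\begin{equation}\label{E:Vm}
   V\ =\ R+\C\Bigl(z^mf+\frac{z^m-1}{m}\,g\Bigr)\,,
\end{equation}
where $(f,g)\in P_d\oplus R$ is taken up to scale and modulo the pairs $(v,-mv)$ with
$v\in R$. These data form a smooth variety of dimension $3(d-2)+1$, whose fiber at $m=0$
is $Z_d$. Let $\theta=z\,d/dz$ and let $v_1,v_2$ be a basis of $R$. After column
operations, the matrix of $\theta$-derivatives of a basis of $V$ has the rows
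\begin{equation}\label{E:rows}
  \Bigl(\theta^kv_1,\ \ \theta^kv_2,\ \
  (\theta+m)^kf+\frac{(\theta+m)^k-\theta^k}{m}\,g\Bigr)\,,\qquad k=0,1,2,\dotsc
\end{equation}
The entries are polynomials in $z$ and $m$. So Schubert conditions at points of
$\C^\times$ are algebraic in all the data. The monic third order operator $D_V$ with
kernel $V$ has rational coefficients, which are also algebraic in the data.

The determinant of the first three rows of~\eqref{E:rows} is $z^3\Wr(V)$, where $\Wr(V)$
is a polynomial of degree at most $3(d-2)$. For $m=0$ it is the Wronskian, and it is not
zero. Call a logarithmic curve \emph{regular} if $\Wr(V)$ has $3(d-2)$ zeros in
$\C^\times$. This means that $R$ has orders $1,2$ at $0$ and degrees $d-2,d-1$, that
$f(0)\neq0$, and that $\deg f=d$. Then $R$ consists of the elements of $V$ which tend to
$0$ at $z=0$, so $D_V$ determines the point of $Z_d$. A fiber of
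$\Wr\colon Z_d\to\PP^{3(d-2)}$ consisting of regular curves is projective, and the
coefficients of $D_V$ map it injectively to an affine space. Hence it is finite, and $\Wr$
is an open map on the regular locus.

Multiplying $V$ by the power $-1/3$ of its Wronskian changes $D_V$ into the normalized
operator
\[
   \partial^3-q\,\partial-r\,.
\]
Under M\"obius transformations, $q\,dz^2$ transforms as a quadratic differential. Two
normalized operators with the same $q$ differ by a cubic differential.

\subsection{Reality}
Let $e_{ab}^{(j)}$ denote the matrix unit $e_{ab}$ acting in the $j$th factor of
$\bigotimes_jL_{\lambda^j}$. Put
\[
  \Omega_{jk}=\sum_{a,b}e_{ab}^{(j)}e_{ba}^{(k)}-\tfrac13|\lambda^j||\lambda^k|\,,
  \qquad \Delta_j=\tfrac12\Omega_{jj}\,.
\]
On the $\mathfrak{sl}_3$-module of highest weight $a\omega_1+b\omega_2$, the operator
$\Delta$ is the scalar
\begin{equation}\label{E:casimir}
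   \tfrac13(a^2+ab+b^2)+a+b\,.
\end{equation}
This equals $4/3$ exactly for the two modules of dimension three.

We use a second result of~\cite{MTV2}. Let $V$ be a space of polynomials with degrees
$\nu_1+2,\nu_2+1,\nu_3$, whose ramification in $\C$ is $\lambda^j$ at distinct points
$z_j$. Then $\bigotimes L_{\lambda^j}$ contains a nonzero singular vector $w$ of weight
$\nu$ on which the coefficients of the row determinant of
$\bigl(\delta_{ab}\partial-\sum_je^{(j)}_{ba}/(z-z_j)\bigr)$ act as the coefficients of
$D_V$. If $D_V=\partial^3+B_1\partial^2+B_2\partial+B_3$, then $q=B_1'+B_1^2/3-B_2$.
Expanding the determinant therefore gives
\begin{equation}\label{E:gaudin}
  q=\sum_j\Bigl(\frac{\Delta_j}{(z-z_j)^2}+\frac{h_j}{z-z_j}\Bigr)\,,\qquad
  \text{where}\quad \sum_{k\neq j}\frac{\Omega_{jk}}{z_j-z_k}\,w=h_jw\,.
\end{equation}

For distinct $z_1,\dotsc,z_n\in\C^\times$, define operators on
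$M=L_{\lambda^1}\otimes\dotsb\otimes L_{\lambda^n}$ by
\[
  K_j=\frac12\sum_{k\neq j}\frac{z_j+z_k}{z_j-z_k}\,\Omega_{jk}+A_j\,,\qquad
  A_j=\frac12\sum_{k\neq j}\sum_{b=2}^3
      \bigl(e_{1b}^{(j)}e_{b1}^{(k)}-e_{b1}^{(j)}e_{1b}^{(k)}\bigr)\,.
\]
They preserve the subspace $M_\mu$ of weight $\mu=(d,d-3,d-3)$.

\begin{lem}\label{L:eigen}
Let $V$ be a regular logarithmic curve whose ramification is $\lambda^j$ at $z_j$, for
$1\le j\le n$, and put $k_j=\Res_{z_j}zq\,dz$. For all $\beta_1,\dotsc,\beta_n\in\C$, the
number $\sum\beta_jk_j$ is an eigenvalue of $\sum\beta_jK_j$ on $M_\mu$.
\end{lem}

\begin{proof}
Impose the same Schubert conditions on the spaces~\eqref{E:Vm}. The solution set has
dimension at least $1$ at $V$, and its fiber at $m=0$ is finite. So it contains an
irreducible curve $\Gamma$ through $V$ on which $m$ is not constant. We shrink $\Gamma$ to
a Zariski open set on which $\Wr\neq0$ and the orders and degrees of $R$ and $f$ are those
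of $V$. The $k_j$ are regular functions on $\Gamma$, and $m$ takes all large integer
values on $\Gamma$.

At such a point, \eqref{E:Vm} is a space of polynomials with orders $1,2,m$ at $z_0=0$ and
degrees $m+d,d-1,d-2$. Thus~\eqref{E:gaudin} holds with $\lambda^0=(m-2,1,1)$ and
$\nu=\lambda^0+\mu$. Let $w_0\in M_\mu$ be the coefficient of $w$ at the highest vector of
$L_{\lambda^0}$. It is nonzero because $w$ is singular. Put
$E_{ab}=\sum_{j\geq1}e^{(j)}_{ab}$. Since $e_{32}$ kills the highest vector of
$L_{\lambda^0}$, we have $E_{23}w_0=0$. As $\mu_2=\mu_3$, also $E_{32}w_0=0$. Using
$e_{1b}^{(0)}w=-E_{1b}w$ for $b=2,3$, we find that the highest coefficient of
$\sum_{a,b}e_{ab}^{(0)}e_{ba}^{(j)}w$ is
\[
 \Bigl((m-2)e_{11}^{(j)}+e_{22}^{(j)}+e_{33}^{(j)}-\sum_{b=2}^3e_{b1}^{(j)}E_{1b}\Bigr)w_0\,.
\]
On the other hand, $\sum_{a,b}e_{ba}^{(j)}E_{ab}w_0$ equals
\[
 \Bigl(d\,e_{11}^{(j)}+(d-3)\bigl(e_{22}^{(j)}+e_{33}^{(j)}\bigr)
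   +\sum_{b=2}^3\bigl(e_{b1}^{(j)}E_{1b}+e_{1b}^{(j)}E_{b1}\bigr)\Bigr)w_0\,.
\]
Add half of the second expression to the first, and use
$\sum_{b=2}^3[e_{1b},e_{b1}]=2e_{11}-e_{22}-e_{33}$. The result is
$\bigl(me_{11}^{(j)}+\frac{d-2}2|\lambda^j|+A_j\bigr)w_0$. After subtracting the scalar
terms of the $\Omega$'s, we see that the highest coefficient of
$\bigl(\Omega_{0j}+\Delta_j+\frac12\sum_{k\neq0,j}\Omega_{jk}\bigr)w$ is
$(A_j+mN_j)w_0$, where $N_j=e_{11}^{(j)}-|\lambda^j|/3$. Since $k_j=\Delta_j+z_jh_j$,
equation~\eqref{E:gaudin} now gives
\[
    (K_j+mN_j)\,w_0\ =\ k_jw_0\,.
\]
So the determinant of $\sum\beta_j(K_j+mN_j-k_j)$ on $M_\mu$ vanishes at infinitely many
points of $\Gamma$. It vanishes identically, and in particular at $V$.
\end{proof}

\begin{thm}\label{T:real}
A logarithmic curve whose Wronskian has $3(d{-}2)$ zeros on the unit circle is real.
\end{thm}

\begin{proof}
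Since $\Wr$ is open, we may assume that the zeros $z_j$ are simple. For $|z_j|=1$, the
$K_j$ are skew-Hermitian for the inner product with $e_{ab}^*=e_{ba}$. So the $k_j$ are
purely imaginary. Conjugating $V$ replaces $k_j$ by $-\bar k_j$. Hence the coefficients
$q$ of $V$ and $V^*$ have the same principal parts at the $z_j$. At $0$ and $\infty$ the
exponents of both operators are $0,1,2$, so in a local coordinate $q$ has at most a simple
pole there and $r$ has at most a double pole. A nonzero quadratic differential on $\PP^1$
has at least four poles. Thus $V$ and $V^*$ have the same $q$.

At $z_j$, write $q=\sum q_k(z-z_j)^{k-2}$ and $r=\sum r_k(z-z_j)^{k-3}$. The exponents are
$-\frac13,\frac23,\frac83$, which fixes $r_0$, and the solutions contain no logarithms. The
first step of the Frobenius recursion for the exponent $-\frac13$ then gives $r_1=q_1/3$.
The second step for the exponent $\frac23$ expresses $r_2$ through $q_1,q_2,r_1$. So the two
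normalized operators differ by a cubic differential whose only poles are at $0$ and
$\infty$, of order at most two. A nonzero cubic differential has at least six poles.
The operators agree, as do the Wronskians, and so $V=V^*$.
\end{proof}

\subsection{Transversality}

\begin{thm}\label{T:trans}
Let $V$ be a regular logarithmic curve ramified only on the unit circle. Suppose that its
ramification consists of flexes, cusps, and at most two points of type $(0,2,4)$,
$(1,2,3)$, or $(1,2,4)$, and that it does not consist of two ramphoid points alone. Then $V$
is transverse in $Z_d$.
\end{thm}

\begin{proof}
The linear conditions for a base point at $p$ cut out a copy of $Z_{d-1}$ in $Z_d$,
scheme-theoretically. On it, the remaining conditions are those for $V/(z-p)$. So we may
assume that $V$ has $\iota$ flexes, $\kappa$ cusps, $h$ ramphoid points, and no other
ramification, where $\iota+\kappa+2-2h\geq-1$. Put $n=\iota+\kappa+h$.

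Let $S\subset Z_d\times(\C^\times)^n$ be the germ defined by the Schubert conditions at $n$
\emph{moving} points. We first show that $S$ is smooth of dimension $n$. The position of a
flex is a simple root of $\Wr$, and it imposes no condition on the curve. At a cusp or
ramphoid point $z_j$, put $\zeta=z-z_j$ and take affine coordinates $x=\zeta^2+\dotsb$,
$y=\zeta^b+\dotsb$ on the curve, with $b=3$ or $4$. The equations at the moving point $p$ are
\[
   x'(p)=0\,,\qquad y'(p)=0\,,\qquad\text{and, if $b=4$,}\quad (x''y'''-x'''y'')(p)=0\,.
\]
The first determines $p$. We must show that the $\kappa+2h$ remaining equations have
independent differentials on $Z_d$.

Write $g=c_1v_1+c_2v_2$. Regard $v=(v_1,v_2,f)$ as a section of
$\calE=\calO(d-2)^2\oplus\calO(d)$, whose global sections we identify with
$(zP_{d-2})^2\oplus P_d$. With $c_1,c_2$ fixed, each global section gives a tangent vector to
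$Z_d$ at $V$. The section $\nabla v=(\theta v_1,\theta v_2,\theta f+g)$ represents the
derivative of the curve. So local sections of $\calO v+\calO\nabla v$ are rescalings and
reparameterizations, and they satisfy the linearized equations. The sections $v$ and
$\nabla v$ are independent except at the cusps and ramphoid points, where $v\wedge\nabla v$
has simple zeros. At $0$ and $\infty$ their independence follows from regularity.

Let $\calF\subset\calE$ be the subsheaf which is generated by $v$, $\nabla v$, and
$\zeta^4\calE$ at each ramphoid point, and which equals $\calE$ elsewhere. It has colength
$5h$, and the $2h$ linearized equations at the ramphoid points are independent functionals
on $\calE/\calF$. The sheaf $\calF/(\calO v\oplus\calO\nabla v)$ has torsion of length
$\kappa$. Modulo torsion, it is a line bundle of degree
\[
    3d-4-5h-\kappa\ =\ \iota+\kappa+2-2h\ \geq\ -1\,.
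\]
Hence $H^1(\calF)=0$, the map $H^0(\calE)\to\calE/\calF$ is onto, and these $2h$ equations are
independent on $Z_d$. At a cusp $z_j$ we have $\nabla v(z_j)=c\,v(z_j)$ for some $c$. The
global section $(\nabla v-cv)/(z-z_j)$ satisfies the linearized equations at all other
points. At $z_j$ it varies $y$ by $3z_j\zeta+\dotsb$, which violates the equation there. So
all $\kappa+2h$ equations are independent.

The projection $\pi\colon S\to(\C^\times)^n$ is now a finite map of smooth germs, compatible
with conjugation. By Theorem~\ref{T:real}, every point over a real point is real. Such a map
is unramified, as in~\cite{KuSh}. Here is a short proof. Take real local coordinates $t$ on
$S$ and $t'$ on the target, centered at our points. The function
\[
    T(t')\ =\ \sum_{\pi(t)=t'}(t_1^2+\dotsb+t_n^2)\,,
\]
where the sum has multiplicities, is holomorphic. It vanishes at $0$ and is nonnegative for
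real $t'$, so it is $O(|t'|^2)$. Thus $|t|^2\leq T(\pi(t))=O(|\pi(t)|^2)$ for real $t$, and
$d\pi$ is injective. The fiber of $\pi$ is therefore a reduced point.
\end{proof}

\subsection{Labels}\label{S:labels}
By Theorem~\ref{T:trans} and the compactness of $Z_d$, the logarithmic curves with necklace
$\sigma$ and arbitrary pole form a finite covering of $\HH\times\Conf(\sigma)$. It is trivial,
again because rotations act on it. Its sheets are the \emph{labels}, and we denote their set
by $\Lambda(\sigma)$. For $d=2$ we put $\Lambda(\sigma)=\emptyset$.

Theorem~\ref{T:trans} and Lemma~\ref{L:unfold} let us repeat the definitions of
Section~\ref{S:moves} for logarithmic curves. Each move $F$ thus gives an injection
$F\colon\Lambda(\sigma')\to\Lambda(\sigma)$, which is bijective for $F=H$. Call two moves
\emph{compatible} if their gaps have no common bead, and they are not two moves $H$ on a
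necklace with four beads. Theorem~\ref{T:trans} covers the double collisions of compatible
moves, so these commute on labels. Independent features of a web give compatible moves,
since a web with four beads has at most two vertices when $\iota=\kappa=2$.

\section{Solitary points of maximally inflected curves}\label{S:main}

\subsection{Packets}
Let $\xi$ be a solitary point of a maximally inflected curve $\varphi$. Then $\varphi$ is a
logarithmic curve with pole $\xi$. The sheet containing it is the \emph{label of $\xi$}. A
\emph{packet} is the set of all solitary points of $\varphi$ with a given label. It is
\emph{odd} if the sum of their multiplicities is odd.

\begin{thm}\label{T:main}
For each web $W$ with necklace $\sigma$ there is a canonical injection
\[
    \ell_W\ \colon\ \{\text{sources of }W\}\ \longrightarrow\ \Lambda(\sigma)
\]
with the following property. For every maximally inflected curve with web $W$, the labels of
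the odd packets are exactly the values of $\ell_W$. Dually, the odd packets of solitary
bitangents correspond bijectively to the sinks of $W$.
\end{thm}

\begin{cor}\label{C:bounds}
A maximally inflected curve of degree $d$ with web $W$ has at least $s(W)$ distinct solitary
points and at least $\check s(W)$ distinct solitary bitangents. Moreover
$\delta\equiv s(W)$ and $\tau\equiv\check s(W)$ modulo $2$. The number of its nodes, real or
complex, which are not solitary is at most $\binom{d-2}{2}-\check s(W)$.
\end{cor}

\begin{proof}
Odd packets are nonempty. The last bound is $\binom{d-1}2-\kappa-s(W)$, which comes from the
genus formula, rewritten by means of~\eqref{E:klein}.
\end{proof}

To prove the theorem, we study the formal sum $E(\varphi)\in\mathbb{F}_2[\Lambda(\sigma)]$ of
the labels of all solitary points of $\varphi$, taken with multiplicity.

We will need a local form near a real point $p$ with sequence $(0,2,b)$. Choose real affine
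coordinates $x,y$ on the plane which have orders $2,b$ at $p$. After changing the sign of $x$
if necessary, every nearby real curve has a real local parameter $\zeta$, depending
analytically on the curve, such that
\[
     x=\zeta^2+\text{const}\,,\qquad y=\sum y_k\zeta^k\,,
\]
and such that $\HH$ is the side $\operatorname{Im}\zeta>0$. Distinct points near $p$ with the
same image have opposite values of $\zeta$. So the solitary points near $p$ are the points
$\zeta=it$, with $t>0$, for which
\begin{equation}\label{E:sol}
     y_1-y_3t^2+y_5t^4-\dotsb\ =\ 0\,,
\end{equation}
with the same multiplicities. The ramification points near $p$ are the zeros of
\begin{equation}\label{E:flex}
     \zeta y''-y'\ =\ -y_1+3y_3\zeta^2+8y_4\zeta^3+\dotsb\,.
\end{equation}

\begin{lem}\label{L:inv}
The sum $E(\varphi)$ depends only on the deformation class of $\varphi$.
\end{lem}

\begin{proof}
Solitary points cannot approach $\RP^1$ during a deformation. Near an immersed point, the
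nearby curves are uniformly locally injective. Near a cusp, we have $y_1=0$ and $y_3\neq0$
in~\eqref{E:sol}. Now let $\xi$ be a solitary point of multiplicity $k$. For a nearby curve,
the equation $\varphi(u)=\varphi(u')$ has $k$ solutions near $(\xi,\bar\xi)$, with
multiplicity. The involution $(u,u')\mapsto(\bar u',\bar u)$ permutes them, and its fixed
points are the solitary points. So these have total multiplicity congruent to $k$ modulo $2$.
By continuity they all have the label of $\xi$.
\end{proof}

We may therefore write $E(c)$ for a class $c$.

\subsection{The effect of a move}

\begin{lem}\label{L:move}
Let $F$ be a move applied to a class $c$.
\begin{enumerate}
\item If $F$ is $U$ or $Y^-$, then $E(Fc)=FE(c)$.
\item If $F$ is $Y^+$, or is $H$ at an unlinked gap, then $E(Fc)=FE(c)+\ell_F(c)$ for a single
label $\ell_F(c)$.
\item In case $(2)$, if $F'$ is compatible with $F$, then $\ell_F(F'c)=F'\ell_F(c)$.
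\end{enumerate}
\end{lem}

\begin{proof}
Let $V_\eps$ be the family defining the move, where $\eps$ is the signed distance between the
two beads, which collide at $p$. The proof of Lemma~\ref{L:inv} applies away from $p$. By the
definition of $F$ on labels, the solitary points away from $p$ contribute nothing to
$E(Fc)-FE(c)$. We must find those which tend to $p$ as $\eps\to0$.

(1) Suppose that $\xi\to p$ is such a point. The pencil in $V_\eps$ vanishing at $\xi$ is
$(u-\xi)(u-\bar\xi)Q$ for a pencil $Q$. Any limit of $Q$ has orders $0,1$ at $p$ if $F=U$,
and orders $0,2$ if $F=Y^-$. Its Wronskian has order $0$ or $1$ at $p$, respectively. But the
Wronskian of $Q$ vanishes at every cusp, and one or two cusps, respectively, tend to $p$. So
there is no such point.

(2) For $Y^+$ we have $y_3\neq0$. The two small zeros of~\eqref{E:flex} are real and distinct,
so $y_1/y_3>0$. Then~\eqref{E:sol} has exactly one small positive root, and it is simple. Its
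label is $\ell_F(c)$.

For $H$ the cusp is at $\zeta=0$, so $y_1=0$, while $y_4\neq0$. By~\eqref{E:flex}, $y_3$ is
$\eps$ times a unit. After division by $t^2$, equation~\eqref{E:sol} can thus be solved as
$\eps=\psi(t)$, with $\psi$ analytic and $\psi(0)=0$. The curve $V_0$ is birational onto its
image, so $\psi$ is not identically zero. Hence there is exactly one solitary point near $p$
for small $\eps$ of one sign, it is simple, and there is none for the other sign. Its label,
carried across the wall if necessary, is $\ell_F(c)$.

(3) Being the difference $E(Fc)-FE(c)$, the label $\ell_F(c)$ may be computed at any point of
the wall. We compute near a series in which both collisions have occurred, and let $\eps'$ be
the second distance. By Lemma~\ref{L:unfold}, the local form at $p$ is analytic in
$(\eps,\eps')$. The solitary points near $p$ form one connected family. It is parametrized by
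$(\eps,\eps')$ with $\eps>0$ if $F=Y^+$, and by $(t,\eps')$ with $t>0$ and
$\eps=\psi(t,\eps')$ if $F=H$. Taking these points as poles gives a continuous family of
logarithmic curves. For $\eps'>0$ its label is $\ell_F(F'c)$. Its label is $\ell_F(c)$ for
$\eps'=0$ if $F'$ is $U$ or $Y$, and for $\eps'<0$ if $F'$ is $H$. Here, when $F=H$, we identify
labels across $\eps=0$, which commutes with $F'$. The definition of $F'$ on labels now gives the
result.
\end{proof}

The new label might cancel a term of $FE(c)$. For $Y^+$ this never happens.

\begin{lem}\label{L:new}
The label $\ell_{Y^+}(c)$ is not in the image of $Y^+\colon\Lambda(\sigma')\to\Lambda(\sigma)$.
\end{lem}

\begin{proof}
Put the cusp at $u=0$, unfold it into flexes at $\pm\eps$, and keep the other beads, numbered
$3,\dotsc,n$, fixed. By~\eqref{E:sol} and~\eqref{E:flex}, the new solitary point of $V_\eps$ is
$\xi=(i\sqrt3+o(1))\eps$. Keep the pole at $\xi$, move the two flexes to $\pm\rho\eps$ with
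$\rho$ decreasing from $1$, and follow the sheet $\ell_{Y^+}(c)$. This gives logarithmic curves
$V_{\eps,\rho}$ with $V_{\eps,1}=V_\eps$. Suppose that the sheet is in the image of $Y^+$. Then
the family extends continuously to $\rho=0$, and $V_{\eps,0}$ has a cusp at $u=0$.

For the curve $V_{\eps,\rho}$, consider
\[
  J(\eps,\rho)\ =\ \sum_{j\geq3}\Res_{z_j}(z-1)q\,dz\ =\
  \sum_{j\geq3}\Bigl(\frac{\Delta_j}{z_j}+\Bigl(1-\frac1{z_j}\Bigr)k_j\Bigr)\,.
\]
It is continuous in $\rho\in[0,1]$. We have $z_j=1+O(\eps)$ for $j\geq3$, while the images of
$\pm\rho\eps$ stay at a distance from $1$ which is bounded below. By Lemma~\ref{L:eigen},
$J(\eps,\rho)$ is an eigenvalue of an operator on $M_\mu$ of the form
\[
  \sum_{j\geq3}\frac{\Delta_j}{z_j}+\sum_{3\leq j<k}\frac{z_j+z_k}{2z_jz_k}\,\Omega_{jk}+O(\eps)
  \ =\ C+O(\eps)\,,\qquad C=\frac12\sum_{j,k\geq3}\Omega_{jk}\,,
\]
uniformly in $\rho$. The operator $C$ acts by~\eqref{E:casimir} on each irreducible constituent
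of $\bigotimes_{j\geq3}L_{\lambda^j}$. There are finitely many such values. So for small
$\eps$, the function $J(\eps,\cdot)$ stays close to a single one of them on all of $[0,1]$.

For $\rho=1$ the curve has no logarithmic term, and the form $(z-1)q\,dz$ has poles only at the
beads. In the coordinate $u$ it is $-(u-\bar\xi)q(u)\,du$. By the residue theorem,
\[
   J(\eps,1)\ =\ \frac1{2\pi i}\oint(u-\bar\xi)\,q(u)\,du\,,
\]
integrated over a fixed small circle about $0$. As $\eps\to0$, this tends to the coefficient of
the double pole of $q$ at the cusp of $V_0$, which is $4/3$.

Hence $J(\eps,0)\to4/3$. So $4/3$ is an eigenvalue of $C$ on the subspace of weight $\mu$ in
$L_{(1,1)}\otimes\bigotimes_{j\geq3}L_{\lambda^j}$. By~\eqref{E:casimir}, $\mu$ is then a weight
of a tensor product of two three-dimensional modules. Every such weight has
$|\mu_1-\mu_2|\leq2$, whereas $\mu_1-\mu_2=3$. This is a contradiction.
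\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
We define $\ell_W$ by induction on the number of edges. Let $F$ be a feature of $W$. If $F$ is an
$H$, then $W-F$ has no $U$ at the same gap, since $W$ has no face with two sides. So $[W-F]$ is
unlinked there, by Theorem~\ref{T:class}. The feature $F$ contains one source if it is a $Y^+$ or
an $H$, and none otherwise. Put
\begin{equation}\label{E:ell}
 \ell_W(P)\ =\ \begin{cases}
     F\ell_{W-F}(P)&\text{if $P$ is a source of $W-F$,}\\
     \ell_F([W-F])&\text{if $P$ is the source of $F$.}\end{cases}
\end{equation}
By Lemma~\ref{L:move}(1),(2) and induction,
\begin{equation}\label{E:sum}
     E([W])\ =\ \sum_P\ell_W(P)\,.
\end{equation}
Independent features give the same map~\eqref{E:ell}, by Lemma~\ref{L:move}(3) and the commutation
of compatible moves. By Lemma~\ref{L:webs}(2), all features give the same map, except possibly when
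$W$ is connected with at most two vertices. Such a web has at most one source, and
then~\eqref{E:sum} determines $\ell_W$. So~\eqref{E:ell} holds for every feature.

We prove by induction that $\ell_W$ is injective. If $W$ has a $U$ or a $Y^-$, this follows
from~\eqref{E:ell}, since moves are injective on labels. If $W$ has a $Y^+$, we use
Lemma~\ref{L:new} as well. Otherwise $W$ has at least six features $H$, by Lemma~\ref{L:webs}(1).
A vertex lies in at most two of them. Indeed, a vertex joined to one bead can only lie in the $H$'s
on the two sides of that edge, and a vertex joined to two beads only in those on the two sides of
its third edge. Given distinct sources $P$ and $P'$, we may thus choose a feature $H$ containing
neither. Then
\[
    \ell_W(P)\ =\ H\ell_{W-H}(P)\ \neq\ H\ell_{W-H}(P')\ =\ \ell_W(P')\,.
\]
So there is no cancellation in~\eqref{E:sum}, which proves the statement about solitary points.
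Applying it to the dual curve, whose web is $W$ reversed, gives the statement about solitary
bitangents. \qed

\section{Extreme cases and quintics}\label{S:ex}

\subsection{Classes in which the bound is attained}

\begin{prop}\label{P:sharp}
Let $W$ be a web.
\begin{enumerate}
\item If $W$ has no cycle, then some curve in $[W]$ has $\delta=s(W)$.
\item If $s(W)=\binom{d-1}2-\kappa$, then the singularities of every curve in $[W]$ are its cusps
and $s(W)$ ordinary solitary points.
\end{enumerate}
\end{prop}

\begin{proof}
Each tree has a $U$ or $Y$ at two or more of its gaps. Looking at an extremal component, we see
that a nonempty forest has a feature $F$ which is a $U$ or a $Y$. By induction, $[W-F]$ contains a
curve with $\delta=s(W-F)$. Its solitary points are simple, by Corollary~\ref{C:bounds}, so they
persist under a small unfolding. The proof of Lemma~\ref{L:move} shows that the unfolding adds one
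solitary point if $F=Y^+$, and none otherwise. This gives (1). Statement (2) follows from
Corollary~\ref{C:bounds} and the genus formula.
\end{proof}

For an example of (2), cut a triangle of side $d-2$ into unit triangles and take the dual graph,
with an edge crossing each of the $3(d{-}2)$ boundary segments. Let the $\binom{d-1}2$ upright
triangles be the sources. This is a web whose beads are all flexes. Consequently, \emph{any
$3(d{-}2)$ distinct points of $\RP^1$ are the flexes of a curve with $\binom{d-1}2$ solitary
points}. The patchworking in~\cite[\S4]{KS} produces such a curve for certain positions of the
flexes.

\subsection{Quintics}
There are five webs with six flexes. Three are pairs of tripods, with $s=2$, and two are trees,
with $s=3$. This agrees with the classification of quartics in~\cite[\S5]{KS}.

Table~\ref{T:nine} lists the $42$ webs with nine flexes, up to rotation. The gaps are numbered
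cyclically from $1$ to $9$.
\begin{table}[htb]
\begin{tabular}{|l|c|c|c|}\hline
 Web&$s$&Gaps carrying a $Y$&Rotations\\\hline\hline
 three tripods, side by side&3&$1,2,4,5,7,8$&3\\
 three tripods, nested&3&$1,4,5,7,9$&9\\
 a tripod and a tree&4&$1,2,4,6,8$&9\\
 a tripod and a tree&4&$1,2,5,7$&9\\
 a tree&5&$1,3,5,7$&9\\
 a hexagon with three forks&6&$1,4,7$&3\\\hline
\end{tabular}\medskip
\caption{Webs with nine flexes.}\label{T:nine}
\end{table}
Attaching a $Y^+$ at each cusp identifies the webs of any other quintic necklace with those webs in
Table~\ref{T:nine} which carry a $Y$ at prescribed gaps. It preserves $s+\kappa$. Hence every web
with $d\leq5$ falls under one of the two cases of Proposition~\ref{P:sharp}. Counting gives the
following.

\begin{cor}
For $d\leq5$, the least value of $\delta$ on the class $[W]$ is $s(W)$. For quintics, the numbers of
classes with each value of $s+\kappa$ are given in Table~$\ref{T:quintics}$.
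\end{cor}

\begin{table}[htb]
\begin{tabular}{|c||c|c|c|c|}\hline
 Necklace&3&4&5&6\\\hline\hline
 $\kappa\kappa\kappa\iota\iota\iota$&1&3&2&0\\
 $\kappa\kappa\iota\kappa\iota\iota$&2&3&1&0\\
 $\kappa\iota\kappa\iota\kappa\iota$&5&0&0&1\\\hline
 $\kappa\kappa\iota\iota\iota\iota\iota$&3&5&3&0\\
 $\kappa\iota\kappa\iota\iota\iota\iota$&5&4&1&1\\
 $\kappa\iota\iota\kappa\iota\iota\iota$&4&5&2&0\\\hline
 $\kappa\iota\iota\iota\iota\iota\iota\iota$&7&9&4&1\\\hline
 $\iota\iota\iota\iota\iota\iota\iota\iota\iota$&12&18&9&3\\\hline
\end{tabular}\medskip
\caption{Classes of quintics with at most three cusps, by $s+\kappa$.}\label{T:quintics}
\end{table}

These are exactly the distributions of $\delta+\kappa$ which Kharlamov and Sottile
observed~\cite[\S6]{KS}. In their experiments, therefore, every curve attained the bound of
Corollary~\ref{C:bounds}.

\begin{rem}\label{R:strict}
The bound is not an equality for every curve, so Theorem~\ref{T:main} cannot be stated without
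packets. Consider the quintic
\[
   x=\frac{2u^3+84u-11}{u^2+1}\,,\qquad y=\frac{4u^3+12u^2-1}{(u^2+1)^2}\,.
\]
With $G=u^3+6u^2-3u-7$, we have $x'=2G(u-6)/(u^2+1)^2$ and $y'=-4Gu/(u^2+1)^3$. The Wronskian is a
constant multiple of $G^2(u^3-3u^2+3)$. The two cubics have six distinct real roots, so the curve
is maximally inflected, with three cusps and three flexes. The branches at $u=\pm i$ meet at a real
point at infinity, where both are tangent to the line at infinity. Their intersection number is
exactly $2$, since the value $(13+4i)/(6603+1804i)$ of $y/x^2$ at $i$ is not real. By
Theorem~\ref{T:main}, this curve has $\delta\geq s(W)+2$, and it has more than $s(W)$ distinct
solitary points. Another curve in its class has $\delta=s(W)$.
\end{rem}

We have not been able to remove the even packets in general.

\begin{ques}
Does every class $[W]$ contain a curve with exactly $s(W)$ solitary points?
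\end{ques}

\end{document}
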